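\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Tm}{\boldsymbol T_{\!m+2}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Sample Complexity of Fr\'echet Means\\ in the Space of Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limit theorems for sample Fr\'echet means in the space of phylogenetic trees hold the number of leaves fixed, while the general finite-sample bounds guarantee the correct topology only for samples whose size is at least proportional to that number. We determine how many trees are needed. Suppose that the sampled trees have $m+2$ leaves and edges of length at most one, and that their population mean has edges of length at least $\tau$ and vertices of degree at most $\Delta$. We show that, up to absolute constants, $\sqrt\Delta\,\tau^{-2}\log(m/\alpha)$ trees are necessary and sufficient to recover the topology of the mean with probability $1-\alpha$. For binary means the sample Fr\'echet mean is optimal, and attains the sharp threshold $2\tau^{-2}\log m$ for small $\tau$. Under a quantitative form of the usual regularity hypothesis, its Gaussian approximation remains valid when $m$ is exponentially large in a power of the sample size. In strata of high co-dimension the sample mean can be far from optimal, even after its short edges are deleted, and the optimal rate is attained by penalising the total length of the tree. The proofs rest on a comparison principle for Fr\'echet means in tree space.
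\end{abstract}

\section{Introduction}

A Fr\'echet mean of a probability measure $\mu$ on a metric space is a minimiser of the Fr\'echet function $x\mapsto\frac12\int d(x,y)^2\,d\mu(y)$. The space $\Tm$ of rooted phylogenetic trees with $m+2$ leaves, constructed by Billera, Holmes and Vogtmann \cite{BHV}, is a $CAT(0)$-space, so that a measure on it with finite Fr\'echet function has exactly one mean \cite{St}. The mean of a sample of gene trees is therefore a natural summary of the sample \cite{Ba,MOP}. Tree space has one stratum for each tree topology. The stratum containing the mean records which groups of organisms it supports, and this is usually the feature of most interest.

The limiting behaviour of sample means was found for open books in \cite{H} and for trees with four leaves in \cite{BLO1}. Barden, Le and Owen \cite{BLO} treated any number of leaves, for means in strata of co-dimension zero or one. Higher co-dimensions were studied in \cite{BL}, and more general stratified spaces in \cite{MMT}. Confidence sets and tests have been developed in \cite{Wi,BLWY,LNH}. Recently Jaffe \cite{J} obtained precise asymptotics for the time that the sample mean takes to settle in a stratum of co-dimension one, and named the sample complexity of estimating the topology of the mean as a problem for further work. In all of these limit theorems $m$ is fixed and the sample size $n$ tends to infinity. In phylogenomics, however, the number of taxa may well be comparable with the number of genes, or exceed it.

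The finite-sample results that apply in this situation are bounds on the distance between the sample and population means in a general $CAT(0)$-space \cite{Sc,BS1,BS2}. For trees with edges of length at most one, they show that this distance is of order at most $\sqrt{m/n}$, which cannot be improved. If the shortest edge of the mean has length $\tau$, it follows that a sample of order $m/\tau^2$ determines its topology. For Euclidean data one would estimate each coordinate separately, and pay only a factor $\log m$. That is not possible here. Each edge of the mean depends on the other edges, through geodesics whose combinatorial type varies with the data, and there are exponentially many candidate edges.

In this paper we solve the problem. Consider measures on trees with edges of length at most one, whose means have edges of length at least $\tau\leqslant1/4$ and vertices of degree at most $\Delta$. We prove (Theorem \ref{thm:main}) that the least sample size for which some estimator finds the topology of the mean, with error probability at most $\alpha\leqslant1/4$, is
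\begin{equation}
n^*\asymp\frac{\sqrt\Delta}{\tau^2}\,\log\frac m\alpha ,
\label{eq:main}
\end{equation}
with absolute implied constants, for all $m\geqslant2$ and all $3\leqslant\Delta\leqslant m+3$. No model is assumed for the data, and the mean need not be sticky.

For binary means, that is for $\Delta=3$, the dependence on $m$ is thus logarithmic rather than linear. In this case the sample Fr\'echet mean is itself optimal, including the leading constant when $\tau$ is small. We also show that the central limit theorem of \cite{BLO} continues to hold, uniformly over rectangles, when $\log m=o(n^{1/7})$ and its hypotheses hold uniformly in a suitable sense. For unresolved means the picture changes. The sample mean can have a false edge of length of order $\min\{1,\sqrt{m/n}\}$, so that the common practice of deleting its short edges (cf.\ \cite{LNH}) can require order $m/\tau^2$ trees. The rate \eqref{eq:main} is attained instead by adding a multiple of the total length of the tree to the Fr\'echet function. The same estimator gives simultaneous lower confidence bounds for all edge lengths, with no assumption on the mean.

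The main tool is a comparison principle. We extend the Fr\'echet function to arbitrary, not necessarily compatible, systems of edges, in such a way that it is convex and submodular and still has the same minimiser. The mean can then be bounded edge by edge in terms of a single subgradient. Our distance formula is a variational form of the description of geodesics by Owen and Provan \cite{OP}; for related lattice structure see \cite{Hi}. The passage from submodularity to monotonicity of minimisers is due to Topkis \cite{To}. The use of a subgradient to certify the support of a penalised estimator is familiar from the lasso \cite{Wa}, and a penalty on tree length has been used for phylogenetic likelihoods in \cite{ZDM}.

Section 2 establishes the comparison principle. Section 3 applies it to means in top-dimensional strata, and Section 4 to means in arbitrary strata. Section 5 proves the matching lower bounds. The last section explains what changes when the mean has very short edges.

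\section{The distance function and a comparison principle}

We count the root as one more leaf, so that a tree in $\Tm$ has $m+3$ leaves, and `edge' will mean internal edge. A \textit{split} is a partition of the leaves into two sets, each with at least two members. Two splits are \textit{incompatible} if each side of one meets each side of the other. Let $\cS$ be the set of splits, and let $I(a)$ be the set of those incompatible with $a$. For $x\in\R_+^\cS$ put $\Sigma(x)=\{a:x_a>0\}$. Then $\Tm$ is the set of those $x$ for which the members of $\Sigma(x)$ are pairwise compatible, with the length metric $d$ induced from $\R^\cS$. The \textit{topology} of a tree $x$ is $\Sigma(x)$, and it has at most $m$ members. We write $\|\cdot\|$ for the Euclidean norm, $\|x\|_1=\sum_ax_a$, $e_a$ for the basis vectors, and $x_A$ for the restriction of $x$ to $A\subseteq\cS$. Inequalities between vectors, and the operations $\vee$ and $\wedge$, are taken coordinatewise.

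For a tree $x$, let $\cC(x)$ be the set of splits compatible with every member of $\Sigma(x)$. We shall use the following elementary facts. Each split in $\cC(x)\setminus\Sigma(x)$ resolves exactly one vertex of $x$, and splits that resolve different vertices are compatible. The splits that resolve a vertex of degree $D$ correspond to the splits of its $D$ branches, so that at most $D-3$ of them can be pairwise compatible.

For a tree $y$, an \textit{arbitrary} $x\in\R_+^\cS$ and $s\in(0,\infty)^\cS$, define
\begin{equation}
Q_y(x,s)=\frac12\sum_a\frac{x_a^2}{s_a}+\frac12\sum_by_b^2\max_{a\in I(b)}s_a,
\qquad g_y(x)=\inf_sQ_y(x,s).
\label{eq:g}
\end{equation}
Letting $s_a\to0$ shows that any split with $x_a=0$ may be omitted from the first sum and from the maxima, an empty maximum being zero. We shall do this without comment.

\begin{lemma}
If $x$ and $y$ are trees, then $d(x,y)^2=\|x-y\|^2+2g_y(x)$.
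\label{lem:dist}
\end{lemma}

\begin{proof}
The squared distance is the infimum of the energies $\int_0^1\|\dot\gamma\|^2$ of Lipschitz paths $\gamma$ in $\Tm$ from $x$ to $y$. Let $A=\Sigma(x)\setminus\cC(y)$ and $B=\Sigma(y)\setminus\cC(x)$. Then $y_A=0$ and $x_B=0$, and only the splits in $A$ and $B$ contribute to $g_y(x)$, since we may let $s_a\to\infty$ for $a\in\Sigma(x)\setminus A$.

Given $s$, put $t_a=s_a/(1+s_a)$ for $a\in A$, and $t_b=\max_{a\in A\cap I(b)}t_a$ for $b\in B$. Shrink each $a\in A$ linearly to zero during $[0,t_a]$, grow each $b\in B$ linearly from zero during $[t_b,1]$, and interpolate the other coordinates linearly. This path stays in $\Tm$, and its energy is
\begin{equation}
\sum_{a\in A}\frac{x_a^2}{t_a}+\sum_{b\in B}\frac{y_b^2}{1-t_b}+\sum_{c\notin A\cup B}(x_c-y_c)^2
=\|x-y\|^2+2Q_y(x_A,s).
\label{eq:energy}
\end{equation}
Conversely, given any path, let $t_a\in(0,1)$ be the first time at which the coordinate $a\in A$ vanishes, and define $s_a$ and $t_b$ by the same relations. The coordinate $b\in B$ must vanish at time $t_b$. By the Cauchy--Schwarz inequality in each coordinate, the energy is at least \eqref{eq:energy}.
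\end{proof}

\begin{lemma}
The function $g_y$ is convex, non-decreasing and positively homogeneous on $\R_+^\cS$, and $0\leqslant g_y(x)\leqslant\|x\|\,\|y\|$. It is also submodular:
\[g_y(x\vee x')+g_y(x\wedge x')\leqslant g_y(x)+g_y(x').\]
\label{lem:prop}
\end{lemma}

\begin{proof}
The function $Q_y$ is jointly convex and homogeneous in $(x,s)$, and is non-decreasing in $x$. The upper bound follows by taking $s$ constant. For submodularity it suffices to show that
\[Q_y(x\vee x',s\vee s')+Q_y(x\wedge x',s\wedge s')\leqslant Q_y(x,s)+Q_y(x',s').\]
This holds term by term. For a term of the first sum in \eqref{eq:g}, the only non-trivial case is, up to symmetry, $x_a\geqslant x_a'$ and $s_a\leqslant s_a'$. The inequality then reads $(x_a^2-x_a'^2)(1/s_a-1/s_a')\geqslant0$. For a term of the second sum it follows from $\max(s\vee s')=\max s\vee\max s'$ and $\max(s\wedge s')\leqslant\max s\wedge\max s'$.
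\end{proof}

Thus $z\mapsto g_y(z\vee0)$ is a finite sublinear function on $\R^\cS$. Its set of subgradients at $x\geqslant0$ is the non-empty set
\[\partial g_y(x)=\{u\geqslant0:\ \langle u,x\rangle=g_y(x),\ \langle u,z\rangle\leqslant g_y(z)\hbox{ for all }z\geqslant0\}.\]
This set is unchanged when $x$ is multiplied by a positive scalar. It is also closed under lowering a coordinate $u_a$ with $x_a=0$ to any non-negative value.

Let $Y$ be a random tree whose distribution $\mu$ has finite Fr\'echet function. For $\lambda\geqslant0$ and $x\in\R_+^\cS$, put
\[F_{\mu,\lambda}(x)=\tfrac12\|x\|^2-\langle x,\E Y\rangle+\E g_Y(x)+\lambda\|x\|_1,\]
where $\E Y$ is the Euclidean expectation in $\R^\cS$. By Lemma \ref{lem:dist}, on $\Tm$ this differs by a constant from the Fr\'echet function plus $\lambda\|x\|_1$. By Lemma \ref{lem:prop} it is continuous, strictly convex, coercive and submodular on $\R_+^\cS$. In particular, it has a unique minimiser there.

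\begin{lemma}
The minimiser of $F_{\mu,\lambda}$ over $\R_+^\cS$ is a tree.
\label{lem:tree}
\end{lemma}

\begin{proof}
Suppose that $x\in\R_+^\cS$ is not a tree. Let $W\ne\emptyset$ consist of the members of $\Sigma(x)$ that are incompatible with some other member. Choose $\kappa\in(0,\infty)^W$ to minimise $\sum_Wx_a^2\kappa_a^2$, subject to $\kappa_a\kappa_b\geqslant1$ for all incompatible $a,b\in W$. The minimum is attained, because the objective bounds each $\kappa_a$ above and the constraints then bound it below. Call an incompatible pair \textit{tight} if $\kappa_a\kappa_b=1$. If $\phi_a+\phi_b\geqslant0$ for all tight pairs, then $(\kappa_ae^{t\phi_a})$ is feasible for small $t>0$, and so
\begin{equation}
\sum_{a\in W}x_a^2\kappa_a^2\phi_a\geqslant0.
\label{eq:phi}
\end{equation}

Put $\kappa_a=0$ for $a\notin W$, fix $t>0$ with $t\max\kappa_a<1$, and let $x_a'=(1-t\kappa_a)x_a$. Take any tree $y$ and any $s$ indexed by $\Sigma(x)$. Let $s_a'=(1-t\kappa_a)s_a$, and let $\sigma_b$ and $\sigma_b'$ be the maxima of $s$ and $s'$ over $I(b)\cap\Sigma(x)$. Always $\sigma_b'\leqslant\sigma_b$, and for $b\in W$ the constraints give $\sigma_b'\leqslant(1-t/\kappa_b)\sigma_b$. Hence
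\begin{equation}
Q_y(x,s)-Q_y(x',s')\geqslant\frac t2\sum_{a\in W}\left\{\frac{\kappa_ax_a^2}{s_a}+\frac{y_a^2\sigma_a}{\kappa_a}\right\}.
\label{eq:drop}
\end{equation}
Now take $\phi_a=1/(\kappa_as_a)-\kappa_a/\sigma_a$. For a tight pair,
\[\phi_a+\phi_b=\kappa_b\left(\frac1{s_a}-\frac1{\sigma_b}\right)+\kappa_a\left(\frac1{s_b}-\frac1{\sigma_a}\right)\geqslant0.\]
So \eqref{eq:phi} gives $\sum_W\kappa_ax_a^2/s_a\geqslant\sum_W\kappa_a^3x_a^2/\sigma_a$. By the inequality of the arithmetic and geometric means, the right side of \eqref{eq:drop} is therefore at least $t\sum_W\kappa_ax_ay_a=\langle x-x',y\rangle$. Taking the infimum over $s$, we obtain
\[g_y(x')-\langle x',y\rangle\leqslant g_y(x)-\langle x,y\rangle\qquad\hbox{for every tree }y.\]
Since $x'\leqslant x$ and $x'\ne x$, it follows that $F_{\mu,\lambda}(x')<F_{\mu,\lambda}(x)$.
\end{proof}

We call this minimiser the \textit{$\lambda$-penalised mean} of $\mu$. For $\lambda=0$ it is the Fr\'echet mean, which we denote by $x^*$. In \cite[Lemma 3]{BLO}, a mean in a top-dimensional stratum is expressed as the Euclidean mean of a modified log map. The following is a version of that identity for every stratum.

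\begin{corollary}
There is a measurable choice of $u(y)\in\partial g_y(x^*)$ such that
\begin{equation}
x^*=\E\{Y-u(Y)\}.
\label{eq:mean}
\end{equation}
In particular, $x^*\leqslant\E Y$ and $\E u(Y)\leqslant\E Y$.
\label{cor:sel}
\end{corollary}

\begin{proof}
Since $x^*$ minimises $F_{\mu,0}$ over an orthant, $\E g_Y$ has a subgradient $v$ at $x^*$ such that $x^*-\E Y+v\geqslant0$, with equality on $\Sigma(x^*)$. By Strassen's theorem \cite[Theorem 1]{Str}, a linear functional dominated by an integral of sublinear functions is an integral of linear functionals dominated by those functions. Hence $v=\E u(Y)$ with $\langle u(y),\cdot\rangle\leqslant g_y$. As $\langle v,x^*\rangle=\E g_Y(x^*)$, we have $u(y)\in\partial g_y(x^*)$ for almost every $y$. For $a\notin\Sigma(x^*)$ we have $\E u_a(Y)\geqslant\E Y_a$, and multiplying $u_a$ by a constant in $[0,1]$ turns this into an equality.
\end{proof}

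We can now state the comparison principle.

\begin{theorem}
Let $z$ be the $\lambda$-penalised mean of $\mu$. Let $x$ be any tree, let $u(y)\in\partial g_y(x)$ be a measurable choice, and put
\[r_a=x_a+\lambda-\E\{Y_a-u_a(Y)\},\qquad a\in\cS.\]
\begin{enumerate}
\item[$(a)$] If $r_a\leqslant0$ for all $a\in\Sigma(x)$, then $z\geqslant x$. If $r_a\geqslant0$ for all $a\in\Sigma(z)$, then $z\leqslant x$.
\item[$(b)$] Let $0\leqslant\eps<1$ and $\eps'\geqslant0$. If $r_a\leqslant\eps x_a$ for all $a\in\Sigma(x)$, and $r_a\geqslant-\eps'x_a$ for all $a\in\cC(x)$, then
\[(1-\eps)x\leqslant z\leqslant(1+\eps')x.\]
In particular, $z$ has the same topology as $x$.
\end{enumerate}
\label{thm:comp}
\end{theorem}

\begin{proof}
$(a)$ Write $F=F_{\mu,\lambda}$. By convexity, $F(x')\geqslant F(x)+\langle r,x'-x\rangle$ for all $x'\geqslant0$. The vector $x\wedge z-x$ is non-positive and supported on $\Sigma(x)$, so the first hypothesis gives $F(x\wedge z)\geqslant F(x)$. By submodularity $F(x\vee z)\leqslant F(z)$. Although $x\vee z$ is not known to be a tree, $z$ is the unique minimiser of $F$ over all of $\R_+^\cS$, by Lemma \ref{lem:tree}. Hence $x\vee z=z$. Similarly, $x\vee z-x$ is non-negative and supported on $\Sigma(z)$, so the second hypothesis gives $F(x\vee z)\geqslant F(x)$. Then $F(x\wedge z)\leqslant F(z)$, and $x\wedge z=z$.

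$(b)$ For $c>0$, replacing $x$ by $cx$ leaves $\partial g_y(x)$ unchanged and replaces $r$ by $r+(c-1)x$. The first part of $(a)$, with $c=1-\eps$, gives $z\geqslant(1-\eps)x$. Since $z$ is a tree, this forces $\Sigma(z)\subseteq\cC(x)$. The second part of $(a)$ now applies with $c=1+\eps'$.
\end{proof}

For example, take $\lambda=0$ and $x=te_a$. Part $(a)$ shows that $x_a^*\geqslant\E Y_a-\E\|Y_{I(a)}\|$, a sufficient condition for the presence of one split of the kind found in \cite{An,LNH}.

To apply Theorem \ref{thm:comp} to a sample we need to bound the subgradients. This is the only place in the upper bounds where the combinatorics of trees, as opposed to an abstract incompatibility relation, plays an essential part.

\begin{lemma}
Let $x$ be a tree with edges of length at least $\tau$ and vertices of degree at most $\Delta$. Let $y$ be a tree with edges of length at most one, and let $u\in\partial g_y(x)$. Then $u_a\leqslant\sqrt m$ for every split $a$, and
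\[u_a\leqslant\frac{\sqrt{2\Delta-5}}{\tau}\,x_a\quad\hbox{if }a\in\Sigma(x),\qquad
u_a\leqslant\sqrt{\Delta-3}\quad\hbox{if }a\in\cC(x)\setminus\Sigma(x).\]
\label{lem:bound}
\end{lemma}

\begin{proof}
First, $u_a\leqslant g_y(e_a)\leqslant\|y\|\leqslant\sqrt m$.

For $A\subseteq\Sigma(x)$, let $B(A)$ be the set of $b\in\Sigma(y)$ such that $\emptyset\ne I(b)\cap\Sigma(x)\subseteq A$. Contract the edges of $A$ in $x$. A connected component of $A$ with $k\geqslant1$ edges becomes a vertex of degree at most $(k+1)\Delta-2k$. Every member of $B(A)$ is compatible with the contracted tree, and is incompatible with some member of $A$. It therefore resolves one of these new vertices. Since $(k+1)\Delta-2k-3\leqslant k(2\Delta-5)$, we obtain
\[|B(A)|\leqslant(2\Delta-5)|A|.\]
Put $\nu=\sqrt{2\Delta-5}/\tau$. For $s$ indexed by $\Sigma(x)$ and $t>0$, let $s\vee t$ be obtained by raising to $t$ the coordinates in $A_t=\{a:s_a<t\}$. The function $t\mapsto2Q_y(x,s\vee t)$ is continuous and piecewise smooth, with derivative
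\[-t^{-2}\|x_{A_t}\|^2+\|y_{B(A_t)}\|^2\leqslant|A_t|\left(2\Delta-5-\tau^2/t^2\right).\]
This is non-positive for $t\leqslant1/\nu$. So the infimum defining $g_y(x)$ may be restricted to those $s$ whose coordinates are all at least $1/\nu$.

If $a\in\Sigma(x)$ and $h>0$, using such $s$ at $x+he_a$ gives
\[hu_a\leqslant g_y(x+he_a)-g_y(x)\leqslant\tfrac12\nu\{(x_a+h)^2-x_a^2\},\]
and we let $h\to0$. If $a\in\cC(x)\setminus\Sigma(x)$, then $\Delta\geqslant4$. Extend such an $s$ by $s_a=h/\sqrt{\Delta-3}$, with $h$ so small that $s_a\leqslant1/\nu$. The maximum in \eqref{eq:g} changes only for $b\in I(a)\cap\cC(x)$. Such a split $b$ resolves the same vertex of $x$ as $a$ does, so there are at most $\Delta-3$ of them in $\Sigma(y)$. Hence
\[hu_a\leqslant g_y(x+he_a)-g_y(x)\leqslant\frac{h^2}{2s_a}+\frac{(\Delta-3)s_a}2=h\sqrt{\Delta-3}.\qedhere\]
\end{proof}

\section{Means in top-dimensional strata}

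From now on $m\geqslant2$, and $Y_1,\ldots,Y_n$ are \textit{iid} with distribution $\mu$. A bar denotes an average over the sample. We write $\hat x_n^\lambda$ for the $\lambda$-penalised mean of the empirical measure, and $\hat x_n=\hat x_n^0$ for the sample Fr\'echet mean.

\begin{definition}
For $3\leqslant\Delta\leqslant m+3$ and $0<\tau\leqslant1$, the class $\cP(m,\Delta,\tau)$ consists of the probability measures on $\Tm$ that are concentrated on trees with edges of length at most one, and whose Fr\'echet mean has all its edges of length at least $\tau$ and all its vertices of degree at most $\Delta$.
\end{definition}

The bound of one on the edge lengths fixes the unit of length. The topologies of the sampled trees are unrestricted. When $\Delta=3$ the mean is binary, that is, it lies in a top-dimensional stratum.

\begin{theorem}
If $\mu\in\cP(m,3,\tau)$ and $0<\eps<1$, then
\[\PP\left\{(1-\eps)x^*\leqslant\hat x_n\leqslant(1+\eps)x^*\right\}\geqslant1-2m\exp(-n\eps^2\tau^2/2).\]
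In particular, $\hat x_n$ has the topology of $x^*$ except with probability at most $2m\exp(-n\tau^2/2)$.
\label{thm:binary}
\end{theorem}

\begin{proof}
Here $\cC(x^*)=\Sigma(x^*)$, which has $m$ members. Take $u$ from Corollary \ref{cor:sel}. For $a\in\Sigma(x^*)$, the random variable $\{Y_a-u_a(Y)\}/x_a^*$ has mean one by \eqref{eq:mean}, and lies in $[-1/\tau,1/\tau]$ by Lemma \ref{lem:bound}. By Hoeffding's inequality, its sample average is within $\eps$ of one except with probability $2\exp(-n\eps^2\tau^2/2)$. When this holds for every $a\in\Sigma(x^*)$, Theorem \ref{thm:comp}$(b)$ applies to the empirical measure, with $x=x^*$, $\lambda=0$ and $\eps'=\eps$. The last assertion follows on letting $\eps\to1$.
\end{proof}

A sample size of order $\tau^{-2}\log m$ is known to suffice for quartet-based estimation of a species tree under the multispecies coalescent, with $\tau$ its shortest branch \cite{SRM}. Theorem \ref{thm:binary} gives the same order for the population Fr\'echet mean, without a model.

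We next use the comparison principle to control the remainder in the central limit theorem. For the rest of this section, vectors are indexed by $\Sigma(x^*)$. On the open stratum containing $x^*$, the function $g_y$ is continuously differentiable, with partial derivatives
\begin{equation}
u_a(y,x)=x_a\,\|y_B\|/\|x_A\|.
\label{eq:grad}
\end{equation}
Here $(A,B)$ is the pair in the support of the geodesic from $x$ to $y$ for which $a\in A$, or is $(\{a\},\emptyset)$ if $a\in\cC(y)$; see \cite[Section 2.1]{MOP}. The modified log map of \cite{BLO} is $\Phi_x(y)=y-u(y,x)$. Let $V$ be the covariance matrix of $\Phi_{x^*}(Y)$, and let $M(y)$ be the derivative of $\Phi_x(y)$ with respect to $x$ at $x^*$, when it exists.

For $0<\eps\leqslant1/2$, call $y$ \textit{$(a,\eps)$-regular} if \eqref{eq:grad} holds with one and the same pair $(A,B)$ for all $x$ with $(1-\eps)x^*\leqslant x\leqslant(1+\eps)x^*$. Put
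\[\omega(\eps)=\max_{a\in\Sigma(x^*)}\PP\{Y\hbox{ is not $(a,\eps)$-regular}\},\]
and put $\omega(\eps)=1$ for $\eps>1/2$. The condition that $\omega(\eps)\to0$ as $\eps\to0$ ensures that $M(Y)$ exists a.s. It plays the part of the hypothesis in \cite[Theorem 2]{BLO} that $\mu$ gives no mass to the boundaries of the maximal cells. Since $\omega$ involves one edge at a time, it need not grow with $m$. For instance, it does not grow when a tree is assembled from independent copies of one small random tree.

\begin{theorem}
Let $\mu\in\cP(m,3,\tau)$, and assume that $\omega(\eps)\to0$ as $\eps\to0$. Then $I-\E M(Y)$ is invertible. Let $Z\sim N(0,\Gamma)$, where
\[\Gamma=\{I-\E M(Y)\}^{-1}V\{I-\E M(Y)\}^{-1},\]
and assume that the diagonal entries of $\Gamma$ are at least $b>0$. With $\ell=\log(mn)$, there is a constant $C$, depending only on $\tau$ and $b$, such that
\[\sup_R\left|\PP\left\{\sqrt n(\hat x_n-x^*)\in R\right\}-\PP\{Z\in R\}\right|
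\leqslant C\left\{\left(\frac{\ell^7}n\right)^{1/6}+\ell\,\omega\left(C\sqrt{\frac\ell n}\right)\right\}.\]
The supremum is over all rectangles $R\subseteq\R^m$ with sides parallel to the axes, and the first event is understood to include $\Sigma(\hat x_n)=\Sigma(x^*)$.
\label{thm:clt}
\end{theorem}

\begin{proof}
We use the relative coordinates $h$ given by $x=x^*+Dh$, where $D={\rm diag}(x^*)$, and write $|h|_\infty=\max_a|h_a|$. Differentiating \eqref{eq:grad} shows that $L_y=-D^{-1}M(y)D$ acts by
\[(L_yh)_a=\frac{u_a(y,x^*)}{x_a^*}\left(h_a-\sum_{e\in A}\frac{(x_e^*)^2}{\|x_A^*\|^2}\,h_e\right).\]
By Lemma \ref{lem:bound}, $|L_yh|_\infty\leqslant2|h|_\infty/\tau$. At a coordinate where $|h_a|$ is largest, $(L_yh)_a$ is zero or has the sign of $h_a$. Hence $H=I+\E L_Y$ satisfies $|Hh|_\infty\geqslant|h|_\infty$. This proves the invertibility. It also shows that
\[\psi(y)=H^{-1}D^{-1}\{\Phi_{x^*}(y)-x^*\}\]
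satisfies $|\psi|_\infty\leqslant2/\tau$. Moreover, $\psi(Y)$ has mean zero and $D\psi(Y)$ has covariance $\Gamma$.

Let $|h|_\infty\leqslant\eps\leqslant1/2$. We claim that
\begin{equation}
\left|\frac{u_a(y,x^*+Dh)-u_a(y,x^*)}{x_a^*}-(L_yh)_a\right|\leqslant
\begin{cases}C\eps^2&\hbox{if $y$ is $(a,\eps)$-regular,}\\ C\eps&\hbox{otherwise.}\end{cases}
\label{eq:taylor}
\end{equation}
In the regular case, $u_a$ is multiplied by $(1+h_a)\{\sum_A\pi_e(1+h_e)^2\}^{-1/2}$, where the weights $\pi_e=(x_e^*)^2/\|x_A^*\|^2$ sum to one. The claim follows by Taylor expansion and Lemma \ref{lem:bound}. In the other case $u_a>0$, and $t\mapsto\log u_a(y,x^*+tDh)$ is continuous on $[0,1]$. At each $t$ it agrees with one of the finitely many functions given by \eqref{eq:grad}, each of which is $4\eps$-Lipschitz. So it is itself $4\eps$-Lipschitz, and the claim follows again.

We may assume that $\ell^7/n$ is less than a small constant, since otherwise there is nothing to prove. Take $\eps=C_1\sqrt{\ell/n}$ with $C_1$ large. With probability at least $1-C/n$, the following three statements hold.
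\begin{enumerate}
\item[$(i)$] $|\bar\psi|_\infty\leqslant\eps$.
\item[$(ii)$] For each $a$, the proportion of the sample that is not $(a,\eps)$-regular is at most $2\omega(\eps)+C\ell/n$.
\item[$(iii)$] $|(\bar L-\E L_Y)\bar\psi|_\infty\leqslant C\ell/n$.
\end{enumerate}
Statements $(i)$ and $(ii)$ follow from the inequalities of Hoeffding and Bernstein. In $(iii)$, each coordinate has the form $n^{-2}\sum_{i,j}k(Y_i,Y_j)$, where $k$ is bounded by $C$ and has mean zero in each argument. The diagonal terms contribute at most $C/n$. For such kernels, $\PP\{|\sum_{i\ne j}k(Y_i,Y_j)|>nt\}\leqslant Ce^{-t/C}$ by \cite[Proposition 2.3]{AG}, and a union bound gives $(iii)$.

Apply Theorem \ref{thm:comp} to the empirical measure, with $\lambda=0$, at the tree $x=x^*+D\bar\psi$. By \eqref{eq:taylor} and the definition of $\psi$,
\[D^{-1}r=\bar\psi-H\bar\psi+\bar L\bar\psi+\rho=(\bar L-\E L_Y)\bar\psi+\rho,\]
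where $|\rho|_\infty\leqslant C\eps\{\eps+\omega(\eps)\}$. Hence $|r_a|\leqslant C\eps\{\eps+\omega(\eps)\}x_a$ for all $a$. Part $(b)$ of that theorem shows that $\Sigma(\hat x_n)=\Sigma(x^*)$ and
\begin{equation}
\left|\sqrt n\,D^{-1}(\hat x_n-x^*)-\sqrt n\,\bar\psi\right|_\infty\leqslant C\sqrt\ell\,\{\eps+\omega(\eps)\}.
\label{eq:linear}
\end{equation}

The coordinates of $\psi(Y)$ are bounded by $2/\tau$ and, since $x^*_a\leqslant1$, have variances at least $b$. For averages of such vectors, the error in the Gaussian approximation over rectangles is at most $C(\ell^7/n)^{1/6}$, by \cite[Proposition 2.1]{CCK}. By Nazarov's inequality \cite[Lemma A.1]{CCK}, moving the faces of a rectangle by $\delta$ changes its Gaussian probability by at most $C\delta\sqrt\ell$. We take $\delta$ to be the right side of \eqref{eq:linear}. Since $\ell\eps\leqslant C(\ell^7/n)^{1/6}$, and $D$ maps rectangles to rectangles, the result follows.
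\end{proof}

The matrix $\Gamma$ is the covariance found in \cite[Theorem 2]{BLO}. If $\tau$ and $b$ are fixed and $\omega(\eps)=O(\eps)$ uniformly, that limit therefore describes the simultaneous errors in all the edge lengths as long as $\log m=o(n^{1/7})$.

\section{Means in strata of arbitrary co-dimension}

When $x^*$ is not binary, the sample mean may contain splits that resolve vertices of $x^*$, and there may be exponentially many such splits. The penalty is used to exclude them. A union bound over all of them is possible because their expected lengths sum to at most $m$, and the following tail bound is proportional to the variance.

\begin{lemma}
Let $X$ have mean zero, with $X\leqslant1$ and $\E X^2\leqslant pv$, where $0\leqslant p\leqslant1\leqslant v$. Let $\bar X$ be the average of $n$ independent copies of $X$. If $\lambda>0$ and $w=n\lambda^2/(4v)\geqslant3/2$, then $\PP\{\bar X>\lambda\}\leqslant pe^{-w}$.
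\label{lem:tail}
\end{lemma}

\begin{proof}
We may assume that $\lambda\leqslant1$. Let $\theta=\lambda/(2v)$ and $S=\theta n\bar X$. Since $e^t\leqslant1+t+t^2$ for $t\leqslant1$, we have $\E e^S\leqslant e^{pw}\leqslant1+p(e^w-1)$. The function $e^t-1-t$ is non-negative, and is increasing for $t>0$. Hence
\[\PP\{S>2w\}\leqslant\frac{\E(e^S-1-S)}{e^{2w}-1-2w}\leqslant\frac{p(e^w-1)}{e^{2w}-e^w}=pe^{-w},\]
where we used $e^w\geqslant1+2w$.
\end{proof}

\begin{theorem}
\begin{enumerate}
\item[$(a)$] Let $\mu\in\cP(m,\Delta,\tau)$ and $0<\lambda<\tau/2$. With probability at least $1-3m\exp\{-n\lambda^2/(9\sqrt\Delta)\}$,
\[(1-2\lambda/\tau)\,x^*\leqslant\hat x_n^\lambda\leqslant(1+\lambda/\tau)\,x^*,\]
and in particular $\hat x_n^\lambda$ has exactly the topology of $x^*$.
\item[$(b)$] Let $\mu$ be any probability measure on trees with edges of length at most one. Let $0<\alpha\leqslant1/4$ and $\lambda^2=8\sqrt m\,\log(m/\alpha)/n$. Then $\hat x_n^\lambda\leqslant x^*$ with probability at least $1-\alpha$. On that event every split of $\hat x_n^\lambda$ is a split of $x^*$.
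\end{enumerate}
\label{thm:pen}
\end{theorem}

\begin{proof}
Take $u$ from Corollary \ref{cor:sel}, and put $p_a=\E Y_a$. Then $\E u_a(Y)\leqslant p_a\leqslant1$ and $\sum_ap_a\leqslant m$. We apply Theorem \ref{thm:comp} to the empirical measure at $x=x^*$, so that
\[r_a=\lambda-\bar X_a,\qquad\hbox{where}\quad X_a=Y_a-u_a(Y)-x_a^*.\]
Each $X_a$ has mean zero and is at most one. As $Y_a$ and $u_a$ are non-negative,
\begin{equation}
\E X_a^2\leqslant\E Y_a^2+\E u_a(Y)^2\leqslant p_a(1+{\rm ess\,sup}\,u_a).
\label{eq:var}
\end{equation}

$(a)$ We may assume that $n\lambda^2/(8\sqrt\Delta)\geqslant3/2$, since otherwise the stated lower bound is negative. For $a\in\cC(x^*)\setminus\Sigma(x^*)$, Lemma \ref{lem:bound} and \eqref{eq:var} give $\E X_a^2\leqslant2\sqrt\Delta\,p_a$. By Lemma \ref{lem:tail}, $r_a\geqslant0$ for all these splits except with probability $m\exp\{-n\lambda^2/(8\sqrt\Delta)\}$.

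For $a\in\Sigma(x^*)$, put $\nu=\sqrt{2\Delta-5}/\tau\geqslant1/\tau$. By Lemma \ref{lem:bound} and \eqref{eq:var}, $X_a/x_a^*$ is bounded in modulus by $2\nu$ and has variance at most $2\nu/\tau$. Bernstein's inequality gives
\[\PP\left\{|\bar X_a|>\frac\lambda\tau\,x_a^*\right\}
\leqslant2\exp\left\{-\frac{n(\lambda/\tau)^2}{6\nu/\tau}\right\}
\leqslant2\exp\left\{-\frac{n\lambda^2}{9\sqrt\Delta}\right\}.\]
Outside these events, $-(\lambda/\tau)x_a^*\leqslant r_a\leqslant(2\lambda/\tau)x_a^*$ for all $a\in\Sigma(x^*)$. The result follows from Theorem \ref{thm:comp}$(b)$.

$(b)$ For every split, Lemma \ref{lem:bound} and \eqref{eq:var} give $\E X_a^2\leqslant2\sqrt m\,p_a$. By Lemma \ref{lem:tail}, with $w=\log(m/\alpha)\geqslant3/2$, we have $r\geqslant0$ except with probability $\sum_ap_a\alpha/m\leqslant\alpha$. Now apply Theorem \ref{thm:comp}$(a)$.
\end{proof}

In part $(a)$ the penalty can be chosen from a knowledge of either parameter. One may take $\lambda=\tau/3$, or take $\lambda^2=9\sqrt\Delta\log(3m/\alpha)/n$. Nothing is assumed about the directional derivatives of the Fr\'echet function at $x^*$, so that the sticky and partly sticky cases are covered together.

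It is natural to ask whether the penalty could be replaced by deleting the short edges of the ordinary sample mean. The next result shows that it cannot. The reason is that many small errors can combine to support one long false edge.

\begin{proposition}
There are absolute constants $c>0$ and $n_0$ with the following property. For every $m\geqslant2$ there are a measure $\mu$ on trees with edges of length one, whose mean is the star tree, and a split $a$, such that
\[\PP\left\{(\hat x_n)_a\geqslant c\min\{1,\sqrt{m/n}\}\right\}\geqslant1/3\qquad\hbox{for all }n\geqslant n_0.\]
\label{prop:fail}
\end{proposition}

\begin{proof}
Let $k=\lfloor(m+1)/3\rfloor$, and choose distinct leaves $1$, $2$ and $f_i,f_i',f_i''$ for $1\leqslant i\leqslant k$. Specifying a split by one of its sides, let
\[a=\{1,2\},\quad b_i=\{f_i,f_i'\},\quad b_i'=\{f_i,f_i''\},\quad a'=\{1,f_1,\ldots,f_k\}.\]
The split $a'$ is incompatible with all the others, and the only other incompatible pairs are $b_i,b_i'$. Give the four trees $e_a$, $\sum e_{b_i}$, $\sum e_{b_i'}$ and $e_{a'}$ arbitrary probabilities $p$, $p_+$, $p_-$ and $q$.

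The mean uses only these splits, by Corollary \ref{cor:sel}, and is invariant under permutations of the indices $i$. So it lies either on the ray through $e_{a'}$ or in a half-plane. The half-plane has coordinates $\xi=(\xi_1,\xi_2)$, where $\xi_1\geqslant0$ is the length of $a$. The length of each $b_i$ is $\xi_2/\sqrt k$ if $\xi_2\geqslant0$, and that of each $b_i'$ is $-\xi_2/\sqrt k$ if $\xi_2\leqslant0$. There
\[F_{\mu,0}=\tfrac12\|\xi\|^2-\langle\beta,\xi\rangle+q\|\xi\|,\qquad\beta=\bigl(p,\sqrt k\,(p_+-p_-)\bigr),\]
while $F_{\mu,0}(te_{a'})=\frac12t^2+t\{p+\sqrt k(p_++p_-)-q\}$. If $\|\beta\|\geqslant q>0$, the latter is non-negative, and the mean is
\begin{equation}
\xi=(1-q/\|\beta\|)\,\beta.
\label{eq:example}
\end{equation}
The same formula holds when $\|\beta\|>q=0$.

Now choose $p=3/40$, $q=5/40$ and $p_\pm=2/5\pm1/(20\sqrt k)$. Then $\beta=(3,4)/40$ and $\|\beta\|=q$, so the mean is the star tree. For the empirical frequencies,
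\[\|\hat\beta\|-\hat q\geqslant\tfrac35\hat\beta_1+\tfrac45\hat\beta_2-\hat q=:\bar U.\]
Here $\bar U$ is an average of \textit{iid} variables with mean zero, modulus at most $\sqrt k$ and variance at least $k/2$. By the Berry--Esseen theorem, there is an absolute $n_0$ such that, for $n\geqslant n_0$, with probability at least $1/3$ we have both $\bar U\geqslant\frac1{10}\sqrt{k/n}$ and $\hat p\geqslant1/20$. On that event \eqref{eq:example} gives $(\hat x_n)_a\geqslant\hat p\,\bar U/(\bar U+1)$, as required.
\end{proof}

A rule that deletes the edges of $\hat x_n$ shorter than a given threshold must use a threshold of at most $\tau$, as one sees by taking $\mu$ to be the point mass at $\tau e_a$. For $\tau\leqslant c$ and $n_0\leqslant n\leqslant c^2m/\tau^2$, every such rule therefore fails with probability at least $1/3$ for some member of $\cP(m,m+3,\tau)$. By Theorem \ref{thm:pen}, the penalised mean succeeds on that class with a sample of order $\sqrt m\,\tau^{-2}\log m$.

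\section{The number of trees required}

We now show that no estimator does better than those above.

\begin{definition}
The sample complexity $n^*(m,\Delta,\tau,\alpha)$ is the least $n$ for which there is a function of $Y_1,\ldots,Y_n$, possibly randomised, that equals $\Sigma(x^*)$ with probability at least $1-\alpha$ for every $\mu\in\cP(m,\Delta,\tau)$.
\end{definition}

The hard instances are built from a product construction. Let $4\leqslant D\leqslant m+3$ and $L=\lfloor(m+1)/(D-2)\rfloor$. Choose a tree in $\Tm$ with $L$ vertices of degree $D$, all its other internal vertices of degree three, and all its edges of length one. Such a tree, which we call the \textit{frame}, can be obtained by arranging the internal vertices along a path. Given $L$ probability measures on the space of trees with $D$ leaves, resolve the $L$ vertices independently according to these measures. Splits at different vertices are compatible with each other and with the frame. So $F_{\mu,0}$, restricted to the splits that occur, is a sum of separate terms for the frame and for the $L$ vertices. By Corollary \ref{cor:sel}, the mean is the frame with its vertices resolved by the $L$ individual means.

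\begin{lemma}
Let $m\geqslant2$, $3\leqslant\Delta\leqslant m+3$ and $0<\tau\leqslant1/4$. There are $K\geqslant\max\{1,\sqrt m/16\}$ and measures $\mu_0,\ldots,\mu_K\in\cP(m,\Delta,\tau)$, whose means have pairwise distinct topologies, such that the Kullback--Leibler divergences satisfy
\[{\rm KL}(\mu_j\,\|\,\mu_0)\leqslant12\,\tau^2/\sqrt\Delta,\qquad1\leqslant j\leqslant K.\]
\label{lem:family}
\end{lemma}

\begin{proof}
Suppose first that $\Delta=3$, and take $D=4$. At each of the $L$ vertices choose two of its three resolutions, give them length one, and give them probabilities $(1\pm\tau)/2$. The mean at that vertex is the more probable resolution, with length $\tau$. Let $\mu_0$ be one such measure, and let $\mu_j$ be obtained by exchanging the two probabilities at the $j$th vertex. Then $K=L\geqslant m/2$, and the divergence is $\tau\log\{(1+\tau)/(1-\tau)\}\leqslant3\tau^2$.

Now suppose that $\Delta\geqslant4$, and take $D=\Delta$. Put $J=\lfloor\sqrt D/2\rfloor$, $N=D-2J$ and $\rho=\sqrt{N-1}$. Then $N\geqslant D/2$, so that $\rho\geqslant\sqrt D/2\geqslant J\geqslant1$. Label the branches at a vertex by $1,\ldots,2J$, together with $N$ further labels which we call free. Let $a_j$ be the split $\{2j-1,2j\}$. A tree \textit{of type $j$} is obtained by listing the free labels in a uniformly random order $f_1,\ldots,f_N$, and giving length one to the nested splits
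\begin{equation}
\{2j-1,f_1,\ldots,f_i\},\qquad1\leqslant i\leqslant N-1.
\label{eq:attack}
\end{equation}
Each of these is incompatible with $a_j$, and compatible with $a_l$ for $l\ne j$. Resolve the vertex by $\sum_je_{a_j}$ with probability $1/4$, by a tree of type $j$ with probability $p_j\leqslant1/(4\rho)$, and leave it unresolved otherwise. The last alternative has probability at least $1/2$.

This distribution, and hence its mean, is invariant under permutations of the free labels. Every split \eqref{eq:attack} is incompatible with one of its images under such a permutation, and so does not occur in the mean. By Corollary \ref{cor:sel}, the mean therefore has the form $x=\sum_jt_je_{a_j}$. For such $x$ we have $g_y(x)=\rho t_j$ when $y$ has type $j$, so that the function to be minimised is $\sum_j\{t_j^2/2-t_j/4+\rho p_jt_j\}$. Hence $t_j=1/4-\rho p_j$.

Let $\mu_0$ have $p_j=1/(4\rho)$ for all $j$ at all $L$ vertices, so that its mean is the frame. Each of the other $K=LJ$ measures is obtained by lowering one $p_j$, at one vertex, by $\tau/\rho$. Its mean is the frame with one extra edge, of length $\tau$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence, we find that it is at most
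\[(\tau/\rho)^2(4\rho+2)\leqslant6\tau^2/\rho\leqslant12\tau^2/\sqrt\Delta.\]
Finally, $L\geqslant m/(2\Delta)$, $J\geqslant\sqrt\Delta/4$ and $\Delta\leqslant4m$, so that $K\geqslant\sqrt m/16$.
\end{proof}

\begin{theorem}
\begin{enumerate}
\item[$(a)$] There are absolute constants $c,C>0$ such that, for all $m\geqslant2$, $3\leqslant\Delta\leqslant m+3$ and $0<\tau,\alpha\leqslant1/4$,
\[c\,\frac{\sqrt\Delta}{\tau^2}\log\frac m\alpha\ \leqslant\ n^*(m,\Delta,\tau,\alpha)\ \leqslant\ C\,\frac{\sqrt\Delta}{\tau^2}\log\frac m\alpha .\]
The upper bound is attained by the penalised mean with $\lambda=\tau/3$.
\item[$(b)$] For fixed $\alpha\in(0,1)$, as $m\to\infty$ and $\tau\to0$,
\[n^*(m,3,\tau,\alpha)=\{2+o(1)\}\,\tau^{-2}\log m,\]
and this is attained by the sample Fr\'echet mean.
\end{enumerate}
\label{thm:main}
\end{theorem}

\begin{proof}
$(a)$ By Theorem \ref{thm:pen}$(a)$, any $n\geqslant81\sqrt\Delta\,\tau^{-2}\log(3m/\alpha)$ suffices. For the lower bound we use the measures of Lemma \ref{lem:family} and a form of Fano's argument (cf.\ \cite{Bi}). Suppose that an estimator has error probability at most $\alpha$ for each of them. Let $G_j$ be the event that it returns the topology belonging to $\mu_j$. These events are disjoint, so for some $j\geqslant1$ the event $G_j$ has probability at most $\alpha/K$ under $\mu_0$. Under $\mu_j$ it has probability at least $3/4$. Since the divergence cannot increase on passing to the indicator of $G_j$,
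\[\frac{12n\tau^2}{\sqrt\Delta}\geqslant n\,{\rm KL}(\mu_j\,\|\,\mu_0)\geqslant\frac34\log\frac K\alpha-\log2\geqslant\frac14\log\frac K\alpha.\]
As $m\leqslant256K^2$ and $\alpha\leqslant1/4$, we have $m/\alpha\leqslant(K/\alpha)^6$, and the lower bound follows.

$(b)$ The upper bound is Theorem \ref{thm:binary}. For the lower bound use the first construction in the proof of Lemma \ref{lem:family}, but choose the more probable resolution at each of the $L\geqslant m/2$ vertices independently and uniformly at random. The $L$ problems are then independent, and the largest achievable probability of solving them all is $(1-\delta_n)^L$. Here $\delta_n$ is the Bayes error for deciding between the biases $\pm\tau$ from $n$ tosses of a coin.

Relative to a fair coin, the two likelihoods are $(1-\tau^2)^{n/2}\exp(\pm S\,{\rm artanh}\,\tau)$, where $S$ is the number of heads minus the number of tails. Taking expectations under the fair coin and using Jensen's inequality,
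\[\delta_n=\tfrac12(1-\tau^2)^{n/2}\,\E\exp(-|S|\,{\rm artanh}\,\tau)\geqslant\tfrac12(1-\tau^2)^{n/2}\exp(-\sqrt n\,{\rm artanh}\,\tau).\]
If $n\leqslant(2-\eta)\tau^{-2}\log m$ with $\eta>0$ fixed, then $\delta_n\geqslant m^{-1+\eta/2-o(1)}$. So $L\delta_n\to\infty$, and the probability of success tends to zero.
\end{proof}

The proofs show where the factor $\sqrt\Delta$ comes from. At a vertex of degree $\Delta$, one sampled tree can oppose a split with order $\Delta$ edges at once, and their combined effect is their Euclidean norm, of order $\sqrt\Delta$. Trees that occur with probability of order $1/\sqrt\Delta$ can therefore decide whether the split is present, and their frequency has to be estimated to a relative accuracy of order $\tau$.

\section{Means with short edges}

The class $\cP(m,\Delta,\tau)$ requires all the edges of the mean to have length at least $\tau$. One might hope to drop this requirement, and to ask only for those edges whose length exceeds $\tau$. Theorem \ref{thm:pen}$(b)$ shows that false edges can still be avoided with the same penalty for every measure. However, the long edges can no longer be found at the rate \eqref{eq:main}.

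To see this, take the measure in Proposition \ref{prop:fail} and move mass $\delta=c/\sqrt n$ from $p_-$ to $p_+$. The Kullback--Leibler divergence between the two samples is $O(c^2)$, so for small $c$ no test distinguishes them reliably. On the other hand, $\|\beta\|-q$ increases from zero to at least $\frac85\sqrt k\,\delta$. By \eqref{eq:example}, the length of $a$ in the mean changes from zero to a quantity of order $\min\{1,\sqrt{m/n}\}$. Thus, over all measures on trees with bounded edges, the length of a single edge is as hard to estimate as the whole mean is in the metric $d$. The perturbed mean has $k$ short edges beside the long one, and it is these that carry the difficulty.

Several questions remain. We have not determined the leading constant in \eqref{eq:main} for unresolved means, nor treated edge lengths with heavy tails. Theorem \ref{thm:clt} needs control of $\omega$, and it would be of interest to know the limiting behaviour when $m$ grows without such control, or when the mean is unresolved. Finally, Lemmas \ref{lem:dist}--\ref{lem:tree} and Theorem \ref{thm:comp} use nothing about splits except that incompatibility is a symmetric relation. They therefore hold in all the non-positively curved orthant spaces of \cite{MOP}, where upper bounds on the sample complexity reduce to finding a replacement for the count in Lemma \ref{lem:bound}.

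\end{document}
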